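\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title[EKR theorem for sparse hypergraphs]{An Erd\H{o}s-Ko-Rado Theorem for
the copies of any sparse graph or hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $t$-uniform hypergraph on $n$ vertices. A family of copies of $H$
on a common set of $n$ points is intersecting if any two of its members share
an edge. We prove that if every vertex of $H$ has at most
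$(1-\eps)\sqrt{(t-1)n}$ neighbours, and $n$ is large in terms of $t$ and $\eps$,
then each largest intersecting family consists of all the copies through a
fixed edge. Nothing else is assumed about $H$, and the factor $1-\eps$ cannot
be replaced by $1+\eps$. It follows that every isomorphism-closed family of
graphs with maximum degree at most $(1-\eps)\sqrt n$ has the strict
Erd\H{o}s-Ko-Rado property. Partially $t$-intersecting set partitions are a
special case of the theorem. We also prove a stability theorem, and we describe
the largest families in which any two copies share a prescribed subhypergraph.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} says that, for $n>2k$, each
largest intersecting family of $k$-subsets of an $n$-set consists of the sets
through a fixed point. The same conclusion has since been reached for many
other objects, usually by an argument designed for the objects in question;
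see~\cite{GMbook}. Here we prove a single theorem of this type for all
sufficiently sparse graphs and hypergraphs, and we determine asymptotically how
sparse they need to be.

Let $H$ be a $t$-uniform hypergraph on $n$ vertices, with $t\ge2$. A
\textsl{copy} of $H$ is a hypergraph on $[n]=\{1,\dots,n\}$ that is isomorphic
to $H$. A family of hypergraphs is \textsl{intersecting} if any two of its
members have a common edge, and a \textsl{star} is the family of all copies
containing a fixed $t$-set as an edge. The \textsl{shadow} $\partial H$ is the
graph in which two vertices are adjacent if they lie in a common edge of $H$.
Its maximum degree $\Delta(\partial H)$ is the largest number of neighbours of
a vertex of $H$.

Set partitions give an important example. A \textsl{$(k,\ell)$-partition}
divides $[k\ell]$ into $\ell$ blocks of size $k$, and it can be recorded as the
hypergraph of $t$-sets that lie inside a block. Two partitions are
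\textsl{partially $t$-intersecting} when these hypergraphs share an edge.
Following work of Erd\H{o}s and Sz\'ekely~\cite{ES}, Meagher and
Moura~\cite{MM} conjectured that the stars are the largest partially
$t$-intersecting families. The condition $k\le(t-1)\ell$ is needed for this,
as Brunk observed (see~\cite{MSS}). For $k=t=2$ the objects are perfect
matchings, and an algebraic proof is given in~\cite{GM}. Meagher, Shirazi and
Stevens~\cite{MSS} used the ratio bound to prove the conjectured bound for
$t=2$, with $k=3$ or with $\ell$ large in terms of $k$. Kupavskii~\cite{Kup}
used the spread approximations of~\cite{KZ} to prove the conjecture for all $k$
and $t$, again with $\ell$ large in terms of $k$ and $t$. He also allowed
unequal blocks of bounded size.

For general $H$, the closest result we know is that of Ebrahimi and
Taherkhani~\cite{ET}. They showed that the stars are the largest intersecting
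families of copies of a \emph{fixed} hypergraph in a sufficiently large
complete hypergraph. Spanning structures have been treated one at a time. For
instance, the family of all spanning trees is considered in~\cite{trees}.

In this work we prove that, for fixed $t$ and $\eps$ and large $n$, the stars
are the only largest intersecting families of copies of \emph{every} $H$ with
at least one edge and
\[
 \Delta(\partial H)\le(1-\eps)\sqrt{(t-1)n}
\]
(Theorem~\ref{thm:main}). The statement fails for some $H$ with
$\Delta(\partial H)=\sqrt{(t-1)n}+O(1)$, so this threshold is asymptotically
best possible. The theorem covers Hamilton cycles and their powers, factors,
grids, hypercubes, and the $d$-regular graphs with $d\le(1-\eps)\sqrt n$. It
also covers partitions with arbitrary block sizes up to the threshold. We
deduce it from a more general statement (Theorem~\ref{thm:general}), in which
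two copies are required to share a triangle, or a given number of edges, or
some other fixed configuration. This is the analogue, within one isomorphism
class, of the Simonovits--S\'os problem on triangle-intersecting
families~\cite{EFF}.

Near the threshold it is not obvious that $H$ has even two disjoint copies.
For graphs, Sauer and Spencer~\cite{SS} proved this when $2\Delta^2<n$, and the
Bollob\'as--Eldridge--Catlin conjecture~\cite{BE} predicts it when
$(\Delta+1)^2\le n+1$. An asymptotic form of that conjecture was recently
established by Kim and Liu, as reported in~\cite{untangle}; see
also~\cite{fracpack}, where packings are built by a weighted random process. We
do not use these results, and the existence of disjoint copies is not new here.
Our task is to find disjoint copies inside prescribed families, which may be
very small.

\section{Overview of Method}

The intersecting families are the cocliques of the graph on the copies of $H$
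in which disjoint copies are adjacent. In~\cite{MSS} the least eigenvalue of
this graph is found for uniform partitions. For an arbitrary $H$ we have no
such information. Instead we construct a probability distribution on pairs of
copies and prove correlation inequalities for it.

Throughout, $t\ge2$ and $0<\eps<1$ are fixed, $n$ is sufficiently large, and
\[
 D=(1-\eps)\sqrt{(t-1)n}.
\]
Asymptotic notation refers to $n\to\infty$. It may depend on the parameters
that are declared to be fixed, but never on the hypergraphs or the families. A
probability is \textsl{negligible} if it is $n^{-\omega(1)}$.

Let $V$ be a set of $n$ \textsl{vertices}; the elements of $[n]$ are called
\textsl{points}. Let $\Omega$ be the set of bijections $x:[n]\to V$, with the
uniform probability measure $\mu$. For a hypergraph $H$ on $V$ put
$H^x=\{T\subseteq[n]: x(T)\in H\}$. Each copy of $H$ arises from the same
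number of bijections, so we can measure families of copies with $\mu$.

Let $\Gamma$ and $\Lambda$ be two graphs on $V$ with maximum degree at most
$D$. In the applications they are shadows. A set $Z\subseteq[n]$
\textsl{separates} the pair $(x,y)\in\Omega^2$ if the graph
$\Gamma^x\cap\Lambda^y$ has no edge between $Z$ and $[n]\setminus Z$, and its
restriction to $[n]\setminus Z$ is $(t-1)$-colourable. In this case every
connected subgraph of $\Gamma^x\cap\Lambda^y$ with chromatic number at least
$t$ lies inside $Z$.

For $S\subseteq Z$, a graph on $[n]$ is \textsl{$(S,Z)$-clean} if each of its
edges inside $Z$ lies inside $S$. If $Z$ separates $(x,y)$ and one of
$\Gamma^x,\Lambda^y$ is $(S,Z)$-clean, then $S$ separates $(x,y)$. For
$|S|\le n/2$, a union bound over the pairs in $Z$ gives
\begin{equation}\label{eq:clean}
 \Prob\bigl(\Gamma^x\text{ is not $(S,Z)$-clean}\ \big|\ x|_S\bigr)
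 =O(|Z|^2/\sqrt n),
\end{equation}
and the same holds for $\Lambda$.

We use the following standard tools, together with the Riesz--Thorin
interpolation theorem. Norms of functions are taken with respect to
probability measures.

\begin{theorem}[{\cite[Theorem 1]{RX}}]\label{thm:RX}
For $1<p\le2$ and a real function $\phi$ on a finite probability space,
$(\E\phi)^2+(p-1)\|\phi-\E\phi\|_p^2\le\|\phi\|_p^2$.
\end{theorem}

\begin{theorem}[\cite{Freedman}]\label{thm:Freedman}
Let $(M_s)$ be a martingale with $M_0=0$, whose increments have absolute value
at most $b$ and whose conditional variances always sum to at most $v$. Then
$\Prob(\max_s|M_s|\ge a)\le2\exp(-a^2/(2v+2ab/3))$.
\end{theorem}

The Chernoff bound~\cite[Theorem 2.10]{JLR} shows that, for fixed $\gamma>0$
and a hypergeometric variable $X$, the event $X>(1+\gamma)\E X+\log^2n$ has
negligible probability.

For $f\ge0$ let $\Ent f=\E[f\log f]-\E f\log\E f$. If $0\le f\le1$ and
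$\E f=\alpha$, then $0\le\Ent f\le\alpha\log(1/\alpha)$. If $\bar f$ is a
conditional expectation of $f$, then the inequality
$a\log(a/b)\ge2a-2\sqrt{ab}$ gives
\begin{equation}\label{eq:hell}
 \bigl\|\sqrt f-\sqrt{\bar f}\bigr\|_2^2\le\Ent f-\Ent\bar f.
\end{equation}

In Section~\ref{sec:coupling} we prove two inequalities for random sequences
that are coupled one term at a time. In Section~\ref{sec:packing} we build
such a coupling of two uniform bijections, which avoids unwanted common edges.
The constant $\sqrt{t-1}$ comes from this construction. In
Section~\ref{sec:large} we show that any two sets of polynomially small measure
contain a pair that is separated by a small set of points. This locates the
centre of a large intersecting family. Section~\ref{sec:small} gives an
expansion bound for sets of arbitrarily small measure, which removes the
exceptional members. The main theorems are proved in Section~\ref{sec:main},
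and the applications are in Section~\ref{sec:apps}. The plan of first finding a
few influential coordinates, and then turning an approximate result into an
exact one, comes from the junta method~\cite{DFR,KL}.

\section{Correlation of Coupled Sequences}\label{sec:coupling}

Let $\nu$ and $\nu'$ be probability measures on finite sets, and let $K\ge1$. A
\textsl{$(K,\lambda)$-kernel} is a function $P$ on the product of these sets,
with values in $[0,K]$, such that every row and every column has mean $1$ and
\[
 \bigl|\E_{\nu\times\nu'}[(P-1)\phi\psi]\bigr|\le\lambda\|\phi\|_2\|\psi\|_2
\]
for all functions $\phi$ of the first variable and $\psi$ of the second. Note
that $|P-1|\le K$.

Let $\xi=(\xi_0,\dots,\xi_N)$ and $\eta=(\eta_0,\dots,\eta_N)$ be random
sequences on a finite probability space. They are
\textsl{$(K,\lambda)$-coupled} if, for each $s$, the law of $(\xi_s,\eta_s)$
given $(\xi_{<s},\eta_{<s})$ has the form $P\cdot(\nu\times\nu')$. Here $\nu$
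is the law of $\xi_s$ given $\xi_{<s}$ alone, $\nu'$ is the law of $\eta_s$
given $\eta_{<s}$ alone, and $P$ is a $(K,\lambda)$-kernel that may depend on
both histories.

The first lemma is a hypercontractive inequality. Inequalities of this kind are
known to survive adaptive choices; see Beigi and Gohari~\cite{BG}.

\begin{lemma}\label{lem:hyper}
Let $\xi,\eta$ be $(K,\lambda)$-coupled, and let $1<p\le2$ satisfy
$K\lambda^{2(p-1)/p}\le p-1$. Then
$\E[f(\xi)g(\eta)]\le\|f\|_p\|g\|_p$ for all $f,g\ge0$.
\end{lemma}

\begin{proof}
Consider one kernel $P$. The operator with kernel $P-1$ has norm at most $K$
from $L^1$ to $L^\infty$, and at most $\lambda$ from $L^2$ to $L^2$. By
interpolation, its norm from $L^p$ to $L^{p/(p-1)}$ is at most
$K\lambda^{2(p-1)/p}\le p-1$. Therefore
\begin{align*}
 \E[P\phi\psi]&=\E\phi\,\E\psi+\E[(P-1)(\phi-\E\phi)(\psi-\E\psi)]\\
 &\le\E\phi\,\E\psi+(p-1)\|\phi-\E\phi\|_p\|\psi-\E\psi\|_p
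 \le\|\phi\|_p\|\psi\|_p,
\end{align*}
by the Cauchy--Schwarz inequality and Theorem~\ref{thm:RX}. Applying this at
each step shows that
$\E[f^p\mid\xi_{\le s}]^{1/p}\,\E[g^p\mid\eta_{\le s}]^{1/p}$ is a
supermartingale. Before step $0$ its value is $\|f\|_p\|g\|_p$, and after step
$N$ its value is $fg$.
\end{proof}

Suppose that $K$ is fixed and $\lambda=o(1)$. Then we can take $p=1+o(1)$, so
$\E[fg]\le(\E f\,\E g)^{1-o(1)}$ for functions with values in $[0,1]$. For any
fixed $C$, considering separately whether $\E f\,\E g\ge n^{-2C}$, we obtain
\begin{equation}\label{eq:upper}
 \E[f(\xi)g(\eta)]\le n^{o(1)}\,\E f\,\E g+n^{-C}\qquad(0\le f,g\le1).
\end{equation}

The second lemma says that two functions are nearly uncorrelated if no single
step has much influence on them.

\begin{lemma}\label{lem:mix}
Fix $K$, $C$ and $a>0$. Let $\xi,\eta$ be $(K,n^{-a})$-coupled, with $N\le n$
and with $\xi_0,\eta_0$ independent. Let $f(\xi)$ and $g(\eta)$ have values in
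$[0,1]$ and means $\alpha,\beta\ge n^{-C}$. Put $f_s=\E[f\mid\xi_{\le s}]$ and
$g_s=\E[g\mid\eta_{\le s}]$. Suppose that, for $1\le s\le N$,
\[
 a_s:=\E\bigl(\sqrt{f_s}-\sqrt{f_{s-1}}\bigr)^2\le n^{-a}\alpha,\qquad
 b_s:=\E\bigl(\sqrt{g_s}-\sqrt{g_{s-1}}\bigr)^2\le n^{-a}\beta.
\]
Then $\E[fg]=(1+o(1))\alpha\beta$.
\end{lemma}

\begin{proof}
Put $\lambda=n^{-a}$. First let $P$ be one kernel, and let $h,h'\ge0$ be
functions of its two variables, each with mean $1$. Put
$e=\E(\sqrt h-1)^2\le2$, and define $e'$ from $h'$ in the same way. Write
$h-1=\phi_1+\phi_2$, where $\phi_1=(h-1)\one_{h\le4}$. Since
$|h-1|=|\sqrt h-1|(\sqrt h+1)$, we have
\[
 \|\phi_1\|_2\le3\sqrt e,\qquad\|\phi_2\|_1\le3e,\qquad
 \|\phi_1\|_1\le\|h-1\|_1\le2\sqrt e.
\]
Decompose $h'-1=\psi_1+\psi_2$ likewise. Then $\E[Phh']-1$ is the expectation
of $(P-1)\bigl(\phi_1\psi_1+\phi_2(h'-1)+\phi_1\psi_2\bigr)$, so
\begin{equation}\label{eq:onestep}
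 |\E[Phh']-1|\le9\lambda\sqrt{ee'}+6K\bigl(e\sqrt{e'}+e'\sqrt e\bigr).
\end{equation}

At step $s\ge1$ we apply this, conditionally on the past, with $h=f_s/f_{s-1}$
and $h'=g_s/g_{s-1}$ (a ratio $0/0$ is taken to be $1$). The resulting quantity
$e_s$ depends only on $\xi_{<s}$, and
\[
 \E[f_{s-1}e_s]=a_s,\qquad\E[f_{s-1}\sqrt{e_s}]\le\sqrt{\alpha a_s}.
\]
The corresponding statements hold for $e'_s$. Multiply
Equation~\eqref{eq:onestep} by $f_{s-1}g_{s-1}$ and take expectations. Each
term is a bounded function of $\xi$ times a bounded function of $\eta$, so
Equation~\eqref{eq:upper} bounds $|\E[f_sg_s]-\E[f_{s-1}g_{s-1}]|$ by
\[
 n^{o(1)}\Bigl(\lambda\sqrt{\alpha\beta a_sb_s}
 +a_s\sqrt{\beta b_s}+b_s\sqrt{\alpha a_s}\Bigr)+O(n^{-2C-2}).
\]
By Equation~\eqref{eq:hell}, $\sum_sa_s\le\Ent f\le C\alpha\log n$, and
similarly $\sum_sb_s\le C\beta\log n$. The bounds therefore sum to at most
$n^{-a/2+o(1)}\alpha\beta+O(n^{-2C-1})=o(\alpha\beta)$. Finally,
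$\E[f_0g_0]=\alpha\beta$ by independence.
\end{proof}

\section{A Random Packing}\label{sec:packing}

In this section we match the vertices of $\Gamma$ to those of $\Lambda$, one
pair at a time. A pair that would create an unwanted common edge gets weight
zero, and the other weights are increased so that each weight is a martingale.
This kind of reweighting is familiar from semi-random colouring
arguments~\cite{Kahn,MR}. We need each new vertex to be \emph{exactly} uniform,
so we start with a lemma on rescaling matrices. The all-ones matrix is denoted
by $J$, and the norm of a matrix is its largest singular value.

\begin{lemma}\label{lem:scale}
Fix $M\ge1$ and let $\theta>0$ be sufficiently small. Let $w$ be an
$r\times r$ matrix with entries in $[0,M]$. Suppose that its row and column
means are within $\theta$ of $1$, and that $\|w-J\|\le\theta r$. Then there is
a matrix $P$ with all row and column means equal to $1$, such that
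$P(u,v)=(1+O(\theta))w(u,v)$ for all $u,v$. In particular,
$\|P-J\|=O(\theta r)$.
\end{lemma}

\begin{proof}
Let $R_u$ be the mean of row $u$. For vectors $a,b$ with the same mean
$\bar a$, put $w_{a,b}(u,v)=w(u,v)(a_u+b_v-\bar a)$. The row means of $w_{a,b}$
are $a_u-a'_u$, where
\[
 a'_u=(1-R_u)a_u-\frac1r\sum_v(w(u,v)-1)(b_v-\bar a).
\]
Its column means are $b_v-b'_v$, with the symmetric formula for $b'$. The
vectors $a'$ and $b'$ again have equal means. With
$\|(a,b)\|_p=\max(\|a\|_p,\|b\|_p)$, we have
\[
 \|(a',b')\|_2\le2\theta\|(a,b)\|_2,\qquad
 \|(a',b')\|_\infty\le\theta\|(a,b)\|_\infty+M\|(a,b)\|_2.
\]
Start with the vectors of differences between $1$ and the row and column means
of $w$, and iterate the map $(a,b)\mapsto(a',b')$. The $\infty$-norms of the
iterates have sum $O(\theta)$. Adding all the matrices $w_{a,b}$ to $w$ gives
the required matrix.
\end{proof}

For the rest of this section, fix $0<a\le1/20$ and put $m=\lceil n^a\rceil$.
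Let $U,U'\subseteq V$ have the same size $k\le n^{1/10}$, and put $N=n-k-m$.
Given sequences of distinct vertices $u_1,\dots,u_N\notin U$ and
$v_1,\dots,v_N\notin U'$, write
\[
 X_s=V\setminus(U\cup\{u_1,\dots,u_s\}),\qquad
 Y_s=V\setminus(U'\cup\{v_1,\dots,v_s\}).
\]
A pair $(u,v)$ is \textsl{forbidden} if $u$ has a $\Gamma$-neighbour in $U$ and
$v$ has a $\Lambda$-neighbour in $U'$. Two pairs $(u,v)$ and $(u',v')$
\textsl{conflict} if $uu'\in\Gamma$ and $vv'\in\Lambda$. The sequences are
\textsl{successful} if the map $u_s\mapsto v_s$ extends to a bijection
$\pi:X_0\to Y_0$ with the following properties:
\begin{enumerate}
\item[(a)] no pair $(u,\pi(u))$ is forbidden;
\item[(b)] $X_0$ can be coloured with $t-1$ colours so that, whenever
$(u,\pi(u))$ and $(u',\pi(u'))$ conflict, either $u$ and $u'$ have different
colours or both lie in $X_N$.
\end{enumerate}

\begin{lemma}\label{lem:pack}
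There is a random sequence $(u_s,v_s)_{1\le s\le N}$ that is successful except
with negligible probability, and that has the following property. Given any
history of the first $s$ steps, the density of $(u_{s+1},v_{s+1})$ with respect
to the uniform measure on $X_s\times Y_s$ is a $(3/\eps,m^{-1/8})$-kernel.
\end{lemma}

\begin{proof}
For $0\le s\le N$ put
\[
 r_s=n-k-s,\qquad
 \delta_s=\Bigl(1-\frac\eps2\Bigr)\sqrt{\frac{t-1}n}+\frac{\log^2n}{r_s},
 \qquad\theta=m^{-1/7}.
\]
The sequence $\delta_s$ is increasing, $\delta_N=O(\log^2n/m)$, and
$\delta_s^2=O(1/r_s)$. Expanding the square gives
$\sum_s\delta_s^2\le(t-1)(1-\eps/2)^2+o(1)$. By monotonicity, for each residue
$j$ modulo $t-1$,
\begin{equation}\label{eq:budget}
 \sum_{s\equiv j}\delta_s^2\le\frac1{t-1}\sum_s\delta_s^2+\delta_N^2
 \le1-\frac{2\eps}3.
\end{equation}
Call two vertices \textsl{close} if they are equal or have more than $n^{1/4}$
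common neighbours in $\Gamma$. Each vertex is close to at most
$1+D^2/n^{1/4}=O(n^{3/4})$ vertices.

\smallskip\noindent\emph{The process.}
The colours are the residues modulo $t-1$. For each colour $j$ we maintain a
weight function $w_s^j$ on all of $X_0\times Y_0$. Initially it is $0$ on the
forbidden pairs and $1$ elsewhere. Time $s$ is \textsl{good} if the following
two conditions hold.
\begin{enumerate}
\item[(G1)] Every vertex of $V$ has at most $\delta_sr_s$ $\Gamma$-neighbours
in $X_s$, has at most $\delta_sr_s$ $\Lambda$-neighbours in $Y_s$, and is close
to at most $m^{-1/2}r_s$ vertices of $X_s$.
\item[(G2)] For each $j$, the restriction of $w_s^j$ to $X_s\times Y_s$ has row
and column means within $\theta$ of $1$, and differs from $J$ by a matrix of
norm at most $\theta r_s$.
\end{enumerate}
Suppose that $s<N$, that the times $0,\dots,s$ are good, and that all weights
are at most $2/\eps$. Let $j\equiv s$. Apply Lemma~\ref{lem:scale} to the
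restriction of $w^j_s$, and choose $(u_{s+1},v_{s+1})$ with density $P$. Let
$h(u,v)$ be the conditional probability that the chosen pair conflicts with
$(u,v)$. Put
\[
 w_{s+1}^j(u,v)=
 \begin{cases}
 0&\text{if the chosen pair conflicts with }(u,v),\\
 w_s^j(u,v)/(1-h(u,v))&\text{otherwise.}
 \end{cases}
\]
The weights of the other colours do not change. If a time that is not good is
reached, all the remaining vertices are chosen uniformly, independently on the
two sides.

We check that the weights stay bounded. If $M$ is the maximum of $w_s^j$, then
(G1) gives $h(u,v)\le(1+O(\theta))M\delta_s^2$. So one step of colour $j$
decreases $1/M$ by at most $(1+O(\theta))\delta_s^2$. By
Equation~\eqref{eq:budget} and induction, $1/M\ge\eps/2$ throughout. Thus the
process is well defined, $h=O(\delta_s^2)$, and every step uses a
$(3/\eps,m^{-1/8})$-kernel.

\smallskip\noindent\emph{Condition \textup{(G1)}.}
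Since all the kernels have uniform marginals, $X_s$ is a uniform $r_s$-subset
of $X_0$, and $Y_s$ is a uniform $r_s$-subset of $Y_0$. The expected number of
neighbours of a vertex in either set is at most $Dr_s/(n-k)$. The expected
number of close vertices in $X_s$ is $O(n^{-1/4}r_s)$. By the Chernoff bound
with $\gamma=\eps/2$, condition (G1) holds at all times, except with negligible
probability.

\smallskip\noindent\emph{Condition \textup{(G2)}.}
Let $\sigma$ be the first time that is not good, or $N$ if there is none. Fix a
colour $j$, and let $I\subseteq X_0$ consist of one vertex, or of two vertices
that are not close. For $s\le\sigma$ put
\[
 W_s(v)=\prod_{u\in I}w_s^j(u,v),\qquad
 Q_s(I)=\frac1{r_s}\sum_{v\in Y_s}W_s(v).
\]
Then $Q_0(I)=1-O(kD/n)=1-O(n^{-2/5})$. For $s<\sigma$, writing
$v^*=v_{s+1}$, we have
\begin{multline*}
 (r_s-1)\bigl(Q_{s+1}(I)-Q_s(I)\bigr)=\bigl(Q_s(I)-W_s(v^*)\bigr)\\
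 +\sum_{v\in Y_s}\bigl(W_{s+1}(v)-W_s(v)\bigr)
 -\bigl(W_{s+1}(v^*)-W_s(v^*)\bigr).
\end{multline*}
The first term is $O(1)$ and has conditional mean zero. The other two terms
vanish unless $s\equiv j$, so assume this. The last term is $O(\delta_s^2)$,
because $v^*$ is not adjacent to itself. The middle term is
$O(r_s\delta_s^2)$ unless $u_{s+1}$ has a neighbour in $I$. That event has
conditional probability at most $2\delta_s$, and on it the middle term is
$O(r_s\delta_s)$, by (G1).

If $|I|=1$, the middle term has conditional mean zero. If $I=\{u,u'\}$, let
$h_1=h(u,v)$ and $h_2=h(u',v)$, and let $h_{12}$ be the conditional probability
of a conflict with both $(u,v)$ and $(u',v)$. Then
\[
 \E[W_{s+1}(v)-W_s(v)\mid\text{past}]
 =W_s(v)\,\frac{h_{12}-h_1h_2}{(1-h_1)(1-h_2)}.
\]
Here $h_1h_2=O(\delta_s^4)$. As $u$ and $u'$ are not close,
$h_{12}=O(\delta_s\min\{\delta_s,n^{1/4}/r_s\})$. So, in either case, the
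absolute values of the conditional means of the increments of $Q_s(I)$ have sum
\[
 O\Bigl(\sum_s\Bigl(\frac{\delta_s^2}{r_s}+\delta_s^4
 +\delta_s\min\Bigl\{\delta_s,\frac{n^{1/4}}{r_s}\Bigr\}\Bigr)\Bigr)
 =O\Bigl(\frac{\log^4n}m\Bigr).
\]
To sum the last term, use $\delta_s=O(\log^2n/\sqrt n)$ and the second entry of
the minimum when $r_s\ge\sqrt n$. Use $\delta_s=O(\log^2n/r_s)$ and the first
entry otherwise.

The increments of $Q_s(I)$ are $O(\delta_N)$, and their conditional variances
have sum $O(\sum_s(r_s^{-2}+\delta_s^3))=O(\delta_N)$. We apply
Theorem~\ref{thm:Freedman} to the martingale part of $Q_s(I)$, stopped at
$\sigma$, with deviation $m^{-1/3}$. Except with probability
$\exp(-\Omega(m^{1/3}/\log^2n))$,
\begin{equation}\label{eq:Q}
 |Q_s(I)-1|\le2m^{-1/3}\qquad\text{for all }s\le\sigma.
\end{equation}
The argument for $|I|=1$ applies equally to column means. By a union bound, all
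these estimates hold together, except with negligible probability.

Assume that they hold, and that (G1) holds at all times. Then the row and
column means at time $\sigma$ are as required in (G2). Let $L$ be the
restriction of $w^j_\sigma-J$ to $X_\sigma\times Y_\sigma$, and put
$r=r_\sigma$. If $u,u'$ are not close, then by Equation~\eqref{eq:Q}
\[
 \frac1r\bigl|(LL^{T})(u,u')\bigr|
 =\bigl|Q_\sigma(\{u,u'\})-Q_\sigma(\{u\})-Q_\sigma(\{u'\})+1\bigr|
 \le6m^{-1/3}.
\]
If they are close, the left side is $O(1)$. Bounding the norm of $LL^T$ by its
largest absolute row sum gives
$\|L\|^2\le(6m^{-1/3}+O(m^{-1/2}))r^2\le\theta^2r^2$. So time $\sigma$ is good,
which means that all the times $0,\dots,N$ are good.

\smallskip\noindent\emph{The last $m$ vertices.}
In this case Lemma~\ref{lem:scale} gives a doubly stochastic matrix on
$X_N\times Y_N$ whose support lies in that of $w^0_N$. By Birkhoff's theorem
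this support contains a perfect matching, which we use to complete $\pi$. Give
$u_{s+1}$ the colour $s$ modulo $t-1$, and give the vertices of $X_N$ the
colour $0$. Every pair had positive weight in its own colour when it was
chosen. So it is not forbidden, and it conflicts with no earlier pair
$(u_s,v_s)$ of that colour. This proves (a) and (b).
\end{proof}

We now transfer the process to $\Omega$. Suppose that $[n]$ is divided into a
set $Z$ of size $k$, a list of points $i_1,\dots,i_N$, and a set $R$ of size
$m$. The \textsl{trace} of $x\in\Omega$ is
\[
 \tr(x)=\bigl(x(Z),x(i_1),\dots,x(i_N)\bigr),
\]
where $x(Z)$ is an unordered set. Given the trace, there are $m!$ possibilities
for $x|_R$, and we call them its \textsl{arrangements}. A trace and an
arrangement together determine $x$ outside $Z$.

Choose $U$ and $U'$ independently, run the process of Lemma~\ref{lem:pack}, and
put $\xi=(U,u_1,\dots,u_N)$ and $\eta=(U',v_1,\dots,v_N)$. These sequences are
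$(3/\eps,m^{-1/8})$-coupled. If $U$ and $U'$ are uniform, then each sequence is
distributed as the trace of a uniform bijection. We will also use the variant
in which $U'$ is uniform among the $k$-sets containing $\rho(S)$, for a given
$S\subseteq Z$ and injection $\rho:S\to V$. Then $\eta$ is distributed as the
trace of a uniform $y$ with $y|_S=\rho$.

\begin{cor}\label{cor:arr}
For a successful outcome $(\xi,\eta)$, there is a one-to-one correspondence
between the arrangements of $\xi$ and those of $\eta$ with the following
property. If $x$ and $y$ have traces $\xi$ and $\eta$ and corresponding
arrangements, and $x(R)$ is independent in $\Gamma$, then $Z$ separates
$(x,y)$.
\end{cor}

\begin{proof}
Let arrangements correspond by composition with $\pi$. Then $y(i)=\pi(x(i))$
for all $i\notin Z$. Property (a) excludes common edges between $Z$ and its
complement, and property (b) colours the complement.
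\end{proof}

\section{Separating Two Large Sets}\label{sec:large}

Membership in a set $A\subseteq\Omega$ may depend strongly on a few points, and
then Lemma~\ref{lem:mix} does not apply. In this section we collect such points
in a set $Z$, and apply the lemma to the remaining points.

\begin{prop}\label{prop:large}
Fix $C$ and $0<c\le1/10$. Let $A,B\subseteq\Omega$ have measures
$\alpha,\beta\ge n^{-C}$, and let $S\subseteq[n]$ have size at most $C$. There
is a set $Z\supseteq S$, with $|Z|\le n^c$, that has the following property.
For every $A'\subseteq A$ with $\mu(A')\ge(1-n^{-c})\alpha$, some pair in
$A'\times B$ is separated by $Z$.
\end{prop}

\begin{proof}
Put $m=\lceil n^{c/3}\rceil$. For $W\subseteq[n]$, let $\E_W$ denote the
conditional expectation given the values of $x$ outside $W$. The quantity
\[
 \Phi(W)=\alpha^{-1}\Ent(\E_W\one_A)+\beta^{-1}\Ent(\E_W\one_B)
\]
lies in $[0,2C\log n]$, and neither summand increases when $W$ is enlarged.
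Start with $Z=S$. As long as $\Phi(Z)$ can be decreased by at least $1/m$ by
adding at most $m$ points to $Z$, do so. This ends with
$|Z|\le C+2Cm^2\log n\le n^c$. Put $F=\E_Z\one_A$. Then
\begin{equation}\label{eq:regular}
 \Ent F-\Ent(\E_{Z\cup W}F)\le\alpha/m\qquad\text{whenever }|W|\le m,
\end{equation}
and the same holds for $B$, with $\beta$ in place of $\alpha$.

For each $x$, a random $m$-subset of $[n]\setminus Z$ spans an edge of
$\Gamma^x$ with probability $O(m^2/\sqrt n)\le1/m$. So we can choose an $m$-set
$R$, disjoint from $Z$, such that $x(R)$ is independent in $\Gamma$ for all but
a proportion $1/m$ of the $x\in A$. List the points outside $Z\cup R$ as
$i_1,\dots,i_N$, and take the coupling $(\xi,\eta)$ with $U,U'$ uniform. Let
\[
 f(\xi)=\Prob(x\in A\mid\tr(x)=\xi),\qquad
 g(\eta)=\Prob(y\in B\mid\tr(y)=\eta).
\]

We first verify the hypothesis of Lemma~\ref{lem:mix}. Fix $s\ge1$. For a point
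$j\notin Z\cup\{i_1,\dots,i_{s-1}\}$, let $x^j$ be obtained from $x$ by
exchanging its values at $i_s$ and $j$ (so $x^j=x$ if $j=i_s$). The function
$\E_{Z\cup\{i_s,j\}}F$ is invariant under this exchange. By
Equations~\eqref{eq:hell} and~\eqref{eq:regular} and the triangle inequality,
\[
 \E\Bigl(\sqrt{F(x)}-\sqrt{F(x^j)}\Bigr)^2\le4\alpha/m.
\]
Now choose $j$ uniformly, independently of $x$, and write $\xi=\tr(x)$. Given
$\xi_{\le s}$, the bijection $x^j$ is uniform among those whose trace begins
with $\xi_{<s}$. Hence
\[
 f_s=\E[F(x)\mid\xi_{\le s}],\qquad f_{s-1}=\E[F(x^j)\mid\xi_{\le s}].
\]
The function $(p,q)\mapsto(\sqrt p-\sqrt q)^2$ is convex, so
$a_s\le4\alpha/m$. Similarly $b_s\le4\beta/m$, and Lemma~\ref{lem:mix} gives
\begin{equation}\label{eq:mixed}
 \E[f(\xi)g(\eta)]=(1+o(1))\alpha\beta.
\end{equation}

It remains to fill in the values on $R$. Regard $f$ as a function on $\Omega$.
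It is a conditional expectation of $F$, and $\E_{Z\cup R}F$ is a conditional
expectation of $f$. So Equations~\eqref{eq:hell} and~\eqref{eq:regular} give
$\|\sqrt F-\sqrt f\|_2^2\le\alpha/m$, and hence $\|F-f\|_1\le2\alpha/\sqrt m$.
Let $A''$ consist of the $x\in A'$ for which $x(R)$ is independent, and put
$F''=\E_Z\one_{A''}$. Since $\mu(A\setminus A'')\le2\alpha/m$, we have
$\|F''-f\|_1=O(\alpha/\sqrt m)$.

Call $\xi$ \textsl{poor} if at most half of its arrangements extend to a member
of $A''$. For a poor trace, $F''$ vanishes on at least half of the
arrangements, so
\[
 \E[f\,\one_{\xi\text{ poor}}]\le2\|F''-f\|_1=O(\alpha/\sqrt m).
\]
Call $\eta$ poor if at most half of its arrangements extend to a member of $B$.
The same argument gives $\E[g\,\one_{\eta\text{ poor}}]=O(\beta/\sqrt m)$. By
Equation~\eqref{eq:upper}, the outcomes with a poor trace contribute
$o(\alpha\beta)$ to Equation~\eqref{eq:mixed}. So do the unsuccessful outcomes,
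whose probability is negligible.

Thus there is a successful outcome in which neither trace is poor. More than
half of the arrangements on each side are extendable, so two corresponding
arrangements extend to some $x\in A''$ and $y\in B$. By
Corollary~\ref{cor:arr}, $Z$ separates $(x,y)$.
\end{proof}

\section{An Expansion Bound for Small Sets}\label{sec:small}

The next result holds for every nonempty set $A$, even a single bijection. It
will show that the exceptional members of an intersecting family exclude more
copies than they contribute.

\begin{prop}\label{prop:small}
Fix $C$. Let $S\subseteq[n]$ have size at most $C$, let $\rho:S\to V$ be an
injection, and let $A\subseteq\Omega$ have measure $\alpha>0$. Among the
$y\in\Omega$ with $y|_S=\rho$, a proportion at least $\sqrt\alpha/8$ are such
that $S$ separates $(x,y)$ for some $x\in A$.
\end{prop}

\begin{proof}
Put $m=\lceil n^{1/20}\rceil$. Given an ordering of $[n]\setminus S$, let $Z_j$
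consist of $S$ and the last $jm$ points, for $0\le j\le4$. For $j\le3$, define
the trace $\tr_j$ using $Z=Z_j$, $R=Z_{j+1}\setminus Z_j$, and the other points
in the given order. Use the coupling in which $U$ is uniform, and $U'$ is
uniform among the sets of size $|Z_j|$ containing $\rho(S)$.

Let $\mathcal E_j$ be the event that the outcome is successful, that $X_N$ is
independent in $\Gamma$, and that every edge of $\Lambda$ inside $U'$ lies
inside $\rho(S)$. By Lemma~\ref{lem:pack} and the estimate in
Equation~\eqref{eq:clean}, this event has probability $1-o(1)$ conditionally on
any value of $U$. Put $q_j(\xi)=\Prob(\mathcal E_j\mid\xi)$. This function does
not depend on the ordering of the points.

Fix $x$ and choose the ordering at random. Given $x(Z_j)$, the rest of
$\tr_j(x)$ is a uniform sequence of distinct vertices outside $x(Z_j)$. So
$q_j(\tr_j(x))$ has mean $1-o(1)$. We can therefore fix an ordering, and a set
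$A^*\subseteq A$ of measure at least $\alpha/2$, such that
\begin{equation}\label{eq:half}
 q_j(\tr_j(x))\ge1/2\qquad\text{for all }x\in A^*\text{ and all }j\le3.
\end{equation}

Let $A_j$ be the set of bijections that agree outside $Z_j$ with a member of
$A^*$, and put $\alpha_j=\mu(A_j)$. Since
$\alpha/2\le\alpha_0\le\dots\le\alpha_4\le1$, we can fix $j\le3$ with
$\alpha_{j+1}\le(2/\alpha)^{1/4}\alpha_j$. For this $j$, let $f(\xi)$ be the
proportion of the arrangements of $\xi$ that extend to a member of $A^*$. Then
$\E f=\alpha_j$ and $\Prob(f>0)\le\alpha_{j+1}$. Put
\[
 \gamma=\tfrac12(\alpha/2)^{1/4},\qquad T=\{\xi:f(\xi)\ge\gamma\}.
\]
It follows that $\Prob(\xi\in T)\ge\alpha_j-\gamma\alpha_{j+1}\ge\alpha/4$.

Let $T'$ be the set of values of $\eta$ in the outcomes of $\mathcal E_j$ that
have $\xi\in T$. Every element of $T$ is the trace of a member of $A^*$. By
Equation~\eqref{eq:half} and Lemma~\ref{lem:hyper} with $p=5/4$,
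\[
 \tfrac12\Prob(\xi\in T)\le\Prob(\xi\in T,\ \eta\in T')
 \le\bigl(\Prob(\xi\in T)\,\Prob(\eta\in T')\bigr)^{4/5}.
\]
Thus $\Prob(\eta\in T')\ge2^{-5/4}(\alpha/4)^{1/4}$.

Let $\eta\in T'$. By Corollary~\ref{cor:arr}, for a proportion at least
$\gamma$ of the $y$ with trace $\eta$ and $y|_S=\rho$, there is an $x\in A^*$
such that $Z_j$ separates $(x,y)$. The graph $\Lambda^y$ is $(S,Z_j)$-clean, so
$S$ separates $(x,y)$. The total proportion is at least
$2^{-5/4}(\alpha/4)^{1/4}\gamma=\sqrt\alpha/8$.
\end{proof}

\section{The Largest Intersecting Families}\label{sec:main}

Fix $q\ge2$ and a finite set $\FF$ of $q$-uniform hypergraphs, each with at
least one edge. Assume that every connected component of the shadow of each
member of $\FF$ has chromatic number at least $t$. Let $b$ be the largest
number of vertices in a member of $\FF$. A family of hypergraphs is
\textsl{$\FF$-intersecting} if the intersection of any two of its members, not
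necessarily distinct, contains a copy of a member of $\FF$. Here, and below,
copies of members of $\FF$ may lie on any subset of $[n]$.

Let $H$ be a $q$-uniform hypergraph on $V$ that contains a member of $\FF$ and
has $\Delta(\partial H)\le D$. We take $\Gamma=\Lambda=\partial H$. If $Z$
separates $(x,y)$, then every copy of a member of $\FF$ in $H^x\cap H^y$ lies
inside $Z$.

Let $p$ be the maximum of $\Prob(F_0\subseteq H^x)$ over all copies $F_0$ of
members of $\FF$. Then $p\ge n^{-b}$, and there is an $\FF$-intersecting family
of measure $p$.

Let $A\subseteq\Omega$ correspond to an $\FF$-intersecting family of copies of
$H$. For a set $S$ of at most $b$ points and a hypergraph $G$ on $S$, put
\[
 \Omega_G=\{x:H^x[S]=G\},\qquad A_G=A\cap\Omega_G,
\]
where $H^x[S]$ is the induced subhypergraph. Membership in $\Omega_G$ depends
only on $x|_S$, so a nonempty $\Omega_G$ has measure at least $n^{-b}$. Given a
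fixed $0<\kappa<1/4$, we call $G$ \textsl{heavy} if
$\mu(A_G)\ge n^{-1/2+\kappa}\mu(\Omega_G)>0$. Two hypergraphs on $S$ are
\textsl{compatible} if their intersection contains a copy of a member of $\FF$.

\begin{lemma}\label{lem:heavy}
Fix $C$ and $\kappa$.
\begin{enumerate}
\item If $\mu(A)\ge n^{-1/2+2\kappa}p$, then some copy of a member of $\FF$ has
a vertex set $S$ on which there is a heavy hypergraph.
\item If $G$ and $G'$ are hypergraphs on the same set $S$, with $G$ heavy and
$\mu(A_{G'})\ge n^{-C}$, then $G$ and $G'$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, apply Proposition~\ref{prop:large} to $A$ and $B=A$,
with no prescribed points and with $c=\kappa/(b+2)$. Let $A'$ consist of the
$x\in A$ for which $H^x[Z]$ contains no member of $\FF$. No pair in
$A'\times A$ is separated by $Z$, so $\mu(A\setminus A')>n^{-c}\mu(A)$. There
are $O(n^{cb})$ copies of members of $\FF$ on points of $Z$. One of them, say
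$F_0$, therefore satisfies
\[
 \mu\{x\in A:F_0\subseteq H^x\}\ge n^{-\kappa}\mu(A)
 \ge n^{-1/2+\kappa}\,\mu\{x\in\Omega:F_0\subseteq H^x\}.
\]
Let $S$ be the vertex set of $F_0$. The set on the right is a disjoint union of
sets $\Omega_G$, so one of these $G$ is heavy.

For the second statement, apply Proposition~\ref{prop:large} to $A_G$, $A_{G'}$
and $S$, with $c=\kappa/4$. By Equation~\eqref{eq:clean}, the graph $\Gamma^x$
fails to be $(S,Z)$-clean for a proportion $O(n^{2c-1/2})$ of the
$x\in\Omega_G$. As $G$ is heavy, it fails for a proportion
$O(n^{2c-\kappa})\le n^{-c}$ of the $x\in A_G$. So $Z$ separates some pair
$(x,y)\in A_G\times A_{G'}$ with $\Gamma^x$ clean, and then $S$ separates this
pair. The intersection $H^x\cap H^y$ contains a copy of a member of $\FF$, and
this copy must lie in $G\cap G'$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\FF$ be as above, and let $n$ be sufficiently large in terms of $\FF$, $t$
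and $\eps$. Let $H$ be a $q$-uniform hypergraph on $n$ vertices that contains a
member of $\FF$ and has $\Delta(\partial H)\le(1-\eps)\sqrt{(t-1)n}$. Then
every largest $\FF$-intersecting family of copies of $H$ has the form
\[
 \{H'\cong H:\ H'[S]\in\mathcal G\},
\]
where $S$ is the vertex set of a copy of a member of $\FF$, and $\mathcal G$ is
an $\FF$-intersecting family of hypergraphs on $S$.
\end{theorem}

\begin{proof}
Let $A$ correspond to a largest family, so $\mu(A)\ge p$. Apply
Lemma~\ref{lem:heavy} with $\kappa=1/8$ and $C=3b$. We obtain a set $S$ on
which the family $\mathcal G$ of heavy hypergraphs is nonempty. A heavy $G$ has
$\mu(A_G)\ge n^{-3b}$, so $\mathcal G$ is $\FF$-intersecting. Hence
$B=\bigcup_{G\in\mathcal G}\Omega_G$ corresponds to an $\FF$-intersecting
family of copies of $H$. It suffices to prove that $A\subseteq B$.

Suppose not. Choose $G'\notin\mathcal G$ for which $\alpha=\mu(A_{G'})>0$ is as
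large as possible. Then $\mu(A\setminus B)\le M\alpha$, where $M=2^{2^b}$.

First suppose that $G'$ is compatible with every member of $\mathcal G$. Then
$G'$ contains a member of $\FF$, so $B\cup\Omega_{G'}$ also corresponds to an
$\FF$-intersecting family. Since $G'$ is not heavy, this family has measure
greater than $\mu(B)+n^{3/8}\alpha>\mu(A)$, which is a contradiction.

Otherwise, $G'$ is not compatible with some $G\in\mathcal G$, and
Lemma~\ref{lem:heavy} gives $\alpha<n^{-3b}$. If $x\in A_{G'}$,
$y\in\Omega_G$, and $S$ separates $(x,y)$, then $H^x\cap H^y$ contains no
member of $\FF$, so $y\notin A$. Apply Proposition~\ref{prop:small} to
$A_{G'}$, with $\rho$ the restriction to $S$ of a member of $\Omega_G$. This
gives
\[
 \mu(B\setminus A)\ge\frac{n^{-b}\sqrt\alpha}8\ge\frac{n^{b/2}\alpha}8
 >M\alpha\ge\mu(A\setminus B).
\]
So $\mu(B)>\mu(A)$, which is again a contradiction.
\end{proof}

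We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Fix $t\ge2$ and $\eps>0$, and let $n$ be sufficiently large. Let $H$ be a
$t$-uniform hypergraph on $n$ vertices with $e(H)\ge1$ edges, in which every
vertex has at most $(1-\eps)\sqrt{(t-1)n}$ neighbours. Then an intersecting
family contains at most a proportion $e(H)/\binom nt$ of the copies of $H$.
Equality holds if and only if the family is a star.
\end{theorem}

\begin{proof}
Take $q=t$, and let $\FF$ consist of the hypergraph with $t$ vertices and one
edge. Its shadow is $K_t$. In Theorem~\ref{thm:general}, $S$ is a $t$-set, and
the only possible member of $\mathcal G$ is the edge $S$. So every largest
family is a star, and each star contains the stated proportion of the copies.
\end{proof}

The proof also shows that intersecting families much smaller than a star are
still almost contained in one.

\begin{cor}\label{cor:stable}
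Fix $t$, $\eps$, $C$ and $\gamma>0$, and let $n$ be sufficiently large. Let $H$
be as in Theorem~\ref{thm:main}. If an intersecting family of copies of $H$ is
at least $n^{-1/2+\gamma}$ times as large as a star, then its members outside
some star make up a proportion less than $n^{-C}$ of all the copies.
\end{cor}

\begin{proof}
We may assume that $\gamma<1/2$. Apply Lemma~\ref{lem:heavy} with
$\kappa=\gamma/2$ and with $\FF$ consisting of a single edge. There is a heavy
hypergraph on some $t$-set $S$, and the edgeless hypergraph $G'$ on $S$ is not
compatible with it. So $\mu(A_{G'})<n^{-C}$.
\end{proof}

The exponent $-1/2$ cannot be improved in general. Let $H$ be a regular graph
with degree of order $\sqrt n$, and take the copies that contain at least two
of three fixed disjoint edges. This intersecting family has measure
$\Theta(1/n)$, while a star has measure $\Theta(1/\sqrt n)$, and every star
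misses a constant proportion of the family.

The bound on the number of neighbours is also asymptotically best possible.

\begin{prop}\label{prop:sharp}
For fixed $t\ge2$ and all large $n$, there is a $t$-uniform hypergraph $H$ on
$n$ vertices, with $\Delta(\partial H)=\sqrt{(t-1)n}+O(1)$, for which the stars
are not largest intersecting families.
\end{prop}

\begin{proof}
Let $\ell$ be the largest integer with $(t-1)\ell^2<n$. Divide the vertices
into $\ell$ blocks as evenly as possible, and let $H$ consist of the $t$-sets
inside the blocks. Two such partitions of $[n]$ cut it into at most $\ell^2$
cells, and some cell has at least $t$ points. So the family of all copies of
$H$ is intersecting, and it is larger than a star.
\end{proof}

\section{Results for Graphs and Partitions}\label{sec:apps}

Since the stars are extremal in every isomorphism class, we can combine
different classes.

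\begin{cor}\label{cor:closed}
Fix $t\ge2$ and $\eps>0$, and let $n$ be sufficiently large. Let $\mathcal H$
be a nonempty family of $t$-uniform hypergraphs on $[n]$ that is invariant
under all permutations of $[n]$. Suppose that every $H\in\mathcal H$ has an
edge and satisfies $\Delta(\partial H)\le(1-\eps)\sqrt{(t-1)n}$. Then the
largest intersecting subfamilies of $\mathcal H$ are exactly the families
$\{H\in\mathcal H:T\in H\}$, where $T$ is a $t$-subset of $[n]$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, these families are largest, and any largest family
meets each isomorphism class in a star. Suppose that it contains the copies of
$H_1$ through $T_1$ and the copies of $H_2$ through $T_2\ne T_1$. Put
$\Gamma=\partial H_1$ and $\Lambda=\partial H_2$. By
Equation~\eqref{eq:clean}, there is an $x$ with $T_1\in H_1^x$ and
$T_2\notin H_1^x$. Apply Proposition~\ref{prop:small} with $A=\{x\}$ and
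$S=T_2$, and with $\rho$ mapping $T_2$ onto an edge of $H_2$. This gives a $y$
with $T_2\in H_2^y$ such that $T_2$ separates $(x,y)$. Then $H_1^x$ and $H_2^y$
have no common edge, which is a contradiction.
\end{proof}

For example, for $1\le d\le(1-\eps)\sqrt n$ with $dn$ even, an intersecting
family contains at most a proportion $d/(n-1)$ of the $d$-regular graphs on
$[n]$, and only the stars attain this bound.

Taking $q=2$ and $\FF=\{K_t\}$ in Theorem~\ref{thm:general} gives the following
result. Its case $t=3$ concerns triangle-intersecting families.

\begin{cor}
Fix $t\ge2$ and $\eps>0$, and let $n$ be sufficiently large. Let $H$ be a graph
on $n$ vertices that contains $K_t$ and has maximum degree at most
$(1-\eps)\sqrt{(t-1)n}$. Then each largest family of copies of $H$, any two of
which share a $K_t$, consists of all the copies containing a fixed $K_t$. \qed
\end{cor}

Similarly, fix $s$, take $t=2$, and let $\FF$ be the set of graphs with $s$
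edges and no isolated vertices. Let $H$ be any graph with at least $s$ edges
and maximum degree at most $(1-\eps)\sqrt n$. Then each largest family of
copies that pairwise share $s$ edges is determined by the graph induced on a
fixed set of at most $2s$ points.

Finally we return to partitions.

\begin{cor}
Fix $t\ge2$ and $\eps>0$, and let $n$ be sufficiently large. Consider the
partitions of $[n]$ with a prescribed multiset of block sizes, where the
largest size is between $t$ and $(1-\eps)\sqrt{(t-1)n}$. Each largest partially
$t$-intersecting family consists of all such partitions in which a fixed
$t$-set lies inside a block. In particular, the Meagher--Moura conjecture,
including its statement on equality, holds for $t\le k\le(1-\eps)(t-1)\ell$
when $\ell$ is large in terms of $t$ and $\eps$.
\end{cor}

\begin{proof}
Send each partition to the hypergraph of the $t$-sets inside its blocks. The
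images are the copies of one hypergraph, and each has the same number of
preimages, so Theorem~\ref{thm:main} applies. For the last statement,
$n=k\ell$ and $k\le(1-\eps)(t-1)\ell$ give
$k\le\sqrt{1-\eps}\,\sqrt{(t-1)n}$.
\end{proof}

\section{Further Work}

We have determined the threshold only up to a factor $1+o(1)$, and only for
fixed $t$ and large $n$. For graphs, the Meagher--Moura range $k\le\ell$
suggests an exact statement.

\begin{conj}
Let $H$ be a graph on $n$ vertices with $(\Delta(H)+1)^2\le n$ and at least one
edge. Then no intersecting family of copies of $H$ is larger than a star.
\end{conj}

This would imply the Bollob\'as--Eldridge--Catlin conjecture for two isomorphic
graphs when $(\Delta+1)^2\le n$. Our proof does not reach this range, since the
bound on the weights in Lemma~\ref{lem:pack} grows like $1/\eps$.

There are also sparse hypergraphs with dense shadows, such as Steiner systems,
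to which Theorem~\ref{thm:main} does not apply. It would be interesting to
replace the condition on neighbours by conditions on degrees and codegrees. The
inequalities of Section~\ref{sec:coupling} would still be available, but a new
packing process would be needed. Finally, it is natural to ask whether the
ratio bound, applied to a suitably weighted adjacency matrix, is tight for
every hypergraph in Theorem~\ref{thm:main}.

\end{document}
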